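\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\,{\rm d}}

\title[Almost sure growth of vertical limits]{The optimal almost sure growth of vertical limits of Dirichlet series in Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

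\begin{document}

\begin{abstract}
Let $f$ belong to the Hardy space $\HH^q$ of Dirichlet series, $1\leq q<\infty$. Almost all vertical limits $f_\chi$ of $f$ converge in the right half-plane, and Hedenmalm asked for the best possible bound on their growth along vertical lines. For $0<\sigma<1/2$, we prove that the best bound on the line $\re s=\sigma$ is $\exp\big((1+o(1))K_\sigma(|t|)^2/q\big)$, where $K_\sigma$ is defined through sums of independent random variables over the primes. We determine $K_\sigma(T)^2$ up to a power of $\log\log T$. As a result, the bound $\exp\big((\log|t|)^a\big)$ holds almost surely for every $f\in\HH^q$ if and only if $a\geq1-2\sigma$. On the line $\re s=1/2$, the optimal bound is $o\big((\log\log|t|)^{1/q}\big)$. This sharpens the estimate $O(|t|^\varepsilon)$ that follows from work of Bayart.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{character} is a completely multiplicative function $\chi$ from $\N=\{1,2,\ldots\}$ to the unit circle $\T$. The characters form a compact group. We write $\PP$ for its Haar probability measure and $\E$ for the corresponding expectation. Under $\PP$, the values $\chi(p)$ at the primes are independent and uniformly distributed on $\T$. A Dirichlet series $f(s)=\sum_{n=1}^\infty a_nn^{-s}$, $s=\sigma+it$, gives rise to the random series
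$$
f_\chi(s)=\sum_{n=1}^\infty a_n\chi(n)n^{-s}.
$$
These are called the \emph{vertical limits} of $f$, since in the half-plane of absolute convergence they are exactly the limits of sequences of vertical translates of $f$. For $1\leq q<\infty$, the \emph{Hardy space} $\HH^q$ is the completion of the Dirichlet polynomials in the norm $\|f\|_q=(\E|f_\chi(0)|^q)^{1/q}$; see \cite{bayart, HLS}. In particular, $\HH^2$ consists of the series with square-summable coefficients.

Our subject is the almost sure growth of $f_\chi(\sigma+it)$ as $|t|\to\infty$, for $f\in\HH^q$. In his surveys \cite{hed1, hed2}, Hedenmalm raised the problem of finding the best possible bound for this growth when $q=2$. Only the range $0<\sigma\leq1/2$ is at issue, because the series converges absolutely for $\sigma>1/2$.

Let us first recall what is known. Helson \cite{helson1} proved that, if $f\in\HH^2$, then $f_\chi$ almost surely converges in the half-plane $\re s>0$. Hedenmalm, Lindqvist, and Seip \cite{HLS} showed that, almost surely, $f_\chi(\sigma+it)=O(|t|^{1/2})$ for every $\sigma>0$. Bayart \cite{bayart} extended both results to $\HH^q$, with the exponent $1/q$ in place of $1/2$. He also proved that a horizontal translation $f\mapsto f(\varepsilon+\cdot)$ maps $\HH^q$ into every Hardy space with finite exponent. Together, his results give the almost sure estimate
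$$
f_\chi(\sigma+it)=O(|t|^\varepsilon),\qquad \sigma,\varepsilon>0.
$$
We are not aware of a better bound in the literature for general $f\in\HH^q$. The random twist is essential here: an element of $\HH^2$ may be entire and of positive order on a given line in the strip $0<\sigma<1/2$ \cite{BK}.

Much more is known for series with independent terms. If the numbers $\chi(n)$ are replaced by independent signs, then Carlson \cite{carlson} showed that the growth is $O(\sqrt{\log|t|})$. Particular random series and random Euler products are studied in \cite{queffelec, RDS}. The variables $\chi(n)$ are far from independent, and we shall see that the analogue of Carlson's bound fails for $0<\sigma<1/2$.

Nevertheless, the answer to Hedenmalm's problem is governed by sums of independent variables. Define
$$
K_\sigma(T)=\sup_b\ \E\max_{|t|\leq T}\ \re\sum_p b_p\chi(p)p^{-\sigma-it},
$$
where $b$ runs over the finitely supported complex sequences, indexed by the primes, with $\sum_p|b_p|^2\leq1$. Our main result, Theorem \ref{main}, states that, for $0<\sigma<1/2$ and every $f\in\HH^q$,
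\begin{equation}\label{intro-main}
\limsup_{|t|\to\infty}\frac{\log|f_\chi(\sigma+it)|}{K_\sigma(|t|)^2}\leq\frac1q\qquad\text{almost surely},
\end{equation}
and that equality holds almost surely for all $f$ in a dense $G_\delta$ subset of $\HH^q$. We also prove that
\begin{equation}\label{intro-K}
\frac{(\log T)^{1-2\sigma}}{\log\log T}\ll K_\sigma(T)^2\ll\frac{(\log T)^{1-2\sigma}}{(\log\log T)^{2\sigma}}.
\end{equation}
Thus the optimal growth is $\exp\big((\log|t|)^{1-2\sigma+o(1)}\big)$. While \eqref{intro-main} is sharp including the constant, we do not close the gap of $(\log\log T)^{1-2\sigma}$ between the two sides of \eqref{intro-K}. On the line $\sigma=1/2$ there is no such gap: we show that $f_\chi(1/2+it)=o\big((\log\log|t|)^{1/q}\big)$ almost surely, and that no smaller non-decreasing majorant works for all $f\in\HH^q$.

The earlier bounds rest on moment estimates. We work with entropy instead. We translate each character to the height at which $|f_\chi|$ is largest, and convolve the law of the translated character with a product of Poisson kernels. The entropy of this convolution dominates the expected maximum of $q\log|f_\chi|$. The chain rule then splits the entropy into contributions of single primes. The main point is that the convolution retains so little information about the character that, up to a small error, only linear statistics contribute. The link between entropy contraction and hypercontractivity goes back to Ahlswede and G\'acs \cite{AG}, and reductions to linear statistics of a similar kind appear in the work of Eldan \cite{eldan} and Austin \cite{austin} on mean-field approximation. Optimality is shown by a Baire category argument, a method surveyed in \cite{kahane}.

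Section \ref{sect-prelim} gathers the facts about Hardy spaces, entropy, and Kronecker's theorem that we need. The entropy bound is established in Section \ref{sect-entropy}. We first apply it, in Section \ref{sect-half}, to the line $\re s=1/2$. The lines $0<\re s<1/2$ are treated in Section \ref{sect-main}, where \eqref{intro-main} and \eqref{intro-K} are proved.

\section{Preliminaries}\label{sect-prelim}

This section fixes notation and records three elementary tools. Throughout, $1\leq q<\infty$ and $p$ denotes a prime. Implied constants may depend on $\sigma$. A property holds for \emph{quasi all} $f\in\HH^q$ if it holds on a dense $G_\delta$ subset of $\HH^q$.

We have $\|f\|_1\leq\|f\|_q$. Helson's inequality \cite{helson2} states that $\sum_n|a_n|^2/d(n)\leq\|f\|_1^2$, where $d$ is the divisor function. Since $d(n)=O(n^\varepsilon)$ for every $\varepsilon>0$, we obtain
\begin{equation}\label{helson}
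\sum_{n=1}^\infty|a_n|^2(1+\log n)^2n^{-2\sigma}\ll\|f\|_1^2,\qquad\sigma>0.
\end{equation}
The functions $\chi\mapsto\chi(n)$ are orthonormal. By \eqref{helson} and the Rademacher--Menshov theorem, $f_\chi$ almost surely converges, and is holomorphic, in $\re s>0$.

\begin{lemma}\label{osc}
Let $\sigma>0$. For all $f\in\HH^1$, $T\geq1$, and $h>0$,
\begin{equation}\label{osc-1}
\E\max_{\substack{t,u\in[-T,T]\\|t-u|\leq h}}|f_\chi(\sigma+it)-f_\chi(\sigma+iu)|^2\ll hT\|f\|_1^2
\end{equation}
and
\begin{equation}\label{osc-2}
\E\max_{|t|\leq T}|f_\chi(\sigma+it)|^2\ll T^2\|f\|_1^2.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{helson}, both $\E|f_\chi(\sigma+it)|^2$ and $\E|f_\chi'(\sigma+it)|^2$ are $O(\|f\|_1^2)$, uniformly in $t$. By the Cauchy--Schwarz inequality, the maximum in \eqref{osc-1} is at most $h\int_{-T}^T|f'_\chi(\sigma+it)|^2\dd t$. This gives \eqref{osc-1}. Taking $h=T$ and $u=0$ gives \eqref{osc-2}.
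\end{proof}

For $T\in\N$, we set
$$
\Gamma_T=\{k/T^2\mid k\in\Z,\ |k|\leq T^3\},
$$
so that $\Gamma_T\subseteq[-T,T]$ and $|\Gamma_T|\leq3T^3$. Let $f\in\HH^1$ and $\sigma>0$. By \eqref{osc-1} with $h=T^{-2}$, Markov's inequality, and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{grid}
\max_{|t|\leq T}|f_\chi(\sigma+it)|\leq1+\max_{t\in\Gamma_T}|f_\chi(\sigma+it)|\qquad\text{for all large }T\in\{2^j\mid j\in\N\}.
\end{equation}

We now turn to entropy. Let $m$ denote the Haar probability measure on a torus $\T^J$. If $\alpha$ is a probability measure on $\T^J$ with density $\rho$ with respect to $m$, its \emph{relative entropy} is
$$
D(\alpha)=\int\rho\log\rho\dd m\in[0,\infty].
$$
For a random vector $X$ with law $\alpha$, we also write $D(X)=D(\alpha)$. We use the following two standard properties.

\begin{lemma}\cite[Chapter 4]{BLM}\label{entropy}
Let $X=(X_1,\ldots,X_J)$ have an absolutely continuous law $\alpha$ on $\T^J$ with $D(\alpha)<\infty$.
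\begin{itemize}
\item[(i)] If $u:\T^J\to[-\infty,\infty)$ is measurable and bounded above, then
$$
\int u\dd\alpha\leq D(\alpha)+\log\int e^u\dd m.
$$
\item[(ii)] If $\alpha_j$ is the conditional law of $X_j$ given $X_1,\ldots,X_{j-1}$, then $D(\alpha)$ equals the expectation of $\sum_{j=1}^JD(\alpha_j)$.
\end{itemize}
\end{lemma}

For $a\in\C$ and $k\in\N$, we have
\begin{equation}\label{bessel}
\int_\T e^{2\re(az^k)}\dd m(z)=\sum_{l=0}^\infty\frac{|a|^{2l}}{l!^2}\leq e^{|a|^2}.
\end{equation}
Let $\alpha$ be an absolutely continuous probability measure on $\T$. Apply Lemma \ref{entropy}(i) to $u(z)=2\re(az^k)$ with $\overline a=\int z^k\dd\alpha$. By \eqref{bessel}, this yields
\begin{equation}\label{fourier}
\Big|\int_\T z^k\dd\alpha(z)\Big|^2\leq D(\alpha),\qquad k\in\N.
\end{equation}

Our last tool is a quantitative form of Kronecker's theorem. The proof, by products of Fej\'er kernels, is the classical one of Bohr and Jessen \cite{BJ}.

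\begin{lemma}\label{kronecker}
Let $N\geq2$ be an integer, $y\geq2$, and $\log T\geq5Ny$. Let $c_p\geq0$ for $p\leq y$. Then, for every character $\chi$,
$$
\max_{|t|\leq T}\ \re\sum_{p\leq y}c_p\chi(p)p^{-it}\geq\Big(1-\frac2N\Big)\sum_{p\leq y}c_p.
$$
\end{lemma}
\begin{proof}
We may assume that $\sum_{p\leq y}c_p=1$. Put $Q=\prod_{p\leq y}p$. Since $Q\leq4^y$, we have $T\geq Q^{3N}$. Write $z_p(t)=\chi(p)p^{-it}$ and consider the non-negative function
$$
R(t)=\prod_{p\leq y}\ \sum_{|k|<N}\Big(1-\frac{|k|}{N}\Big)z_p(t)^k.
$$
By unique factorization, the constant terms of the exponential sums $R$ and $Rz_p$ are $1$ and $1-1/N$, respectively. Their other frequencies have the form $\log(a/b)$ with distinct integers $1\leq a,b\leq Q^N$, and so have modulus at least $Q^{-N}$. In each sum, the moduli of the coefficients add up to $N^{\pi(y)}\leq Q^N$. Hence the mean values of $R$ and $Rz_p$ over $[-T,T]$ differ from their constant terms by at most
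$$
\varepsilon=Q^{2N}/T\leq2^{-N}\leq1/(2N).
$$
Averaging against $R$, we see that the maximum is at least
\[
\frac{1-1/N-\varepsilon}{1+\varepsilon}\geq1-\frac1N-2\varepsilon\geq1-\frac2N.\qedhere
\]
\end{proof}

\section{An entropy bound for vertical maxima}\label{sect-entropy}

Here we prove the inequality on which both of our growth theorems depend. We begin in one variable. For $0<r<1$, let
$$
P_r(z)=\frac{1-r^2}{|1-rz|^2}=\sum_{k\in\Z}r^{|k|}z^k,\qquad z\in\T,
$$
be the Poisson kernel. Since $z\mapsto\log|1-rz|$ is harmonic near the closed unit disc,
\begin{equation}\label{poisson}
\int_\T P_r\log P_r\dd m=\log(1-r^2)-2\log(1-r^2)=\log\frac1{1-r^2}.
\end{equation}

\begin{lemma}\label{onevar}
Let $\beta$ be a probability measure on $\T$ and $c_k=\int w^k\dd\beta(w)$. Let $P_r\beta$ be the measure with density $\rho(z)=\int P_r(z\overline w)\dd\beta(w)$.
\begin{itemize}
\item[(i)] $D(P_r\beta)\leq-\log(1-r^2)$.
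\item[(ii)] If $r\leq1/2$, then $D(P_r\beta)\leq r^2|c_1|^2+6r^3$.
\item[(iii)] If $r\leq1/2$, then $D(P_r\beta)\leq3\sum_{k=1}^\infty r^{2k}|c_k|^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{poisson} and the convexity of $x\mapsto x\log x$. Since $\rho\geq(1-r)/(1+r)$, Taylor's formula gives
$$
\rho\log\rho\leq(\rho-1)+\frac{1+r}{2(1-r)}(\rho-1)^2.
$$
Integrating and using Parseval's identity, we get
$$
D(P_r\beta)\leq\frac{1+r}{1-r}\sum_{k=1}^\infty r^{2k}|c_k|^2.
$$
This implies (iii). As $|c_k|\leq1$, the right-hand side is at most
$$
r^2|c_1|^2+\frac{2r^3}{1-r}+\frac{r^4}{(1-r)^2},
$$
which implies (ii).
\end{proof}

We now describe the main construction. Fix $\sigma>0$ and put
$$
V(y)=\sum_{p\leq y}\log\frac1{1-p^{-2\sigma}}.
$$
Let $f$ be a Dirichlet polynomial with $\|f\|_q\leq1$, let $\Gamma\subseteq\R$ be finite and non-empty, and let $B\in\R$, $L>0$, and $y\geq2^{1/\sigma}$. Let $p_1<\cdots<p_J$ be the first $J$ primes, where $J$ is so large that $p_J>y$ and that $f_\chi$ depends only on $\chi(p_1),\ldots,\chi(p_J)$. We identify $\chi$ with this point of $\T^J$ and write $r_j=p_j^{-\sigma}$. Suppose that
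\begin{equation}\label{event}
A=\Big\{\chi\ \Big|\ \max_{t\in\Gamma}q\log|f_\chi(\sigma+it)|>B\Big\}\qquad\text{satisfies}\qquad\PP(A)\geq e^{-L}.
\end{equation}
Let $\tau(\chi)$ be the least $t\in\Gamma$ at which the maximum is attained.

On an auxiliary probability space, with expectation $\bE$, take independent random variables $X,U_1,\ldots,U_J$ such that $X=(X_1,\ldots,X_J)$ has law $\PP(\,\cdot\mid A)$ and $U_j$ has density $P_{r_j}$ on $\T$. Define
$$
W_j=X_jp_j^{-i\tau(X)},\qquad Y_j=W_jU_j,\qquad j=1,\ldots,J.
$$
Finally, set $Y'=(Y_j)_{p_j\leq y}$.

\begin{proposition}\label{key}
In the above setting, we have, for every $x$ with $2^{1/\sigma}\leq x\leq y$,
$$
B<V(x)+\sum_{x<p_j\leq y}\Big(r_j^2\,\bE\big|\bE[W_j\mid Y']\big|^2+6r_j^3\Big)+4y^{-2\sigma}\big(L+\log|\Gamma|\big).
$$
\end{proposition}
\begin{proof}
Let $F$ be the polynomial in $J$ variables with $f(s)=F(p_1^{-s},\ldots,p_J^{-s})$. Then $\int|F|^q\dd m\leq1$ and
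$$
f_X(\sigma+i\tau(X))=F(r_1W_1,\ldots,r_JW_J).
$$
Given $X$, the variables $Y_j$ are independent, and $Y_j$ is distributed according to harmonic measure at the point $r_jW_j$. The function $\log|F|$ is subharmonic in each variable. Together with Lemma \ref{entropy}, this gives
\begin{equation}\label{chain}
B<q\,\bE\log|F(r_1W_1,\ldots,r_JW_J)|\leq q\,\bE\log|F(Y)|\leq D(Y)=\sum_{j=1}^J\bE D(P_{r_j}\beta_j).
\end{equation}
Here $\beta_j$ is the conditional law of $W_j$ given $Y_1,\ldots,Y_{j-1}$. In the last step we used that $U_j$ is independent of $(W_j,Y_1,\ldots,Y_{j-1})$, so that $P_{r_j}\beta_j$ is the conditional law of $Y_j$. Write
$$
c_{j,k}=\int w^k\dd\beta_j(w)=\bE[W_j^k\mid Y_1,\ldots,Y_{j-1}].
$$
We split the last sum in \eqref{chain} into three ranges.

By Lemma \ref{onevar}(i), the terms with $p_j\leq x$ contribute at most $V(x)$.

If $x<p_j\leq y$, then $r_j\leq1/2$ and $Y_1,\ldots,Y_{j-1}$ are coordinates of $Y'$. Hence $\bE|c_{j,1}|^2\leq\bE|\bE[W_j\mid Y']|^2$ by Jensen's inequality. Lemma \ref{onevar}(ii) now gives the middle term of the asserted bound.

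It remains to treat the terms with $p_j>y$. For a Borel set $S\subseteq\T^J$, the probability that $W\in S$ is at most
$$
\frac1{\PP(A)}\sum_{t\in\Gamma}\PP\Big(\big(\chi(p_j)p_j^{-it}\big)_{j\leq J}\in S\Big)\leq e^L|\Gamma|\,m(S).
$$
Thus $W$ has a density bounded by $e^L|\Gamma|$, and $D(W)\leq L+\log|\Gamma|$. Since $(U_1,\ldots,U_J)$ is independent of $W$, the variable $c_{j,k}$ is a conditional expectation of $\bE[W_j^k\mid W_1,\ldots,W_{j-1}]$. By Jensen's inequality, \eqref{fourier}, and Lemma \ref{entropy}(ii), we obtain, for every $k\in\N$,
$$
\sum_{j=1}^J\bE|c_{j,k}|^2\leq\sum_{j=1}^J\bE\big|\bE[W_j^k\mid W_1,\ldots,W_{j-1}]\big|^2\leq D(W).
$$
As $y^{-2\sigma}\leq1/4$, Lemma \ref{onevar}(iii) yields
\[
\sum_{p_j>y}\bE D(P_{r_j}\beta_j)\leq3\sum_{k=1}^\infty y^{-2\sigma k}D(W)\leq4y^{-2\sigma}\big(L+\log|\Gamma|\big).\qedhere
\]
\end{proof}

The choice $x=y$ already gives a useful tail estimate.

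\begin{corollary}\label{crude}
Let $\sigma,L>0$ and $y\geq2^{1/\sigma}$, and let $\Gamma\subseteq\R$ be finite and non-empty. For every $f\in\HH^q$ with $\|f\|_q\leq1$,
$$
\PP\Big(\max_{t\in\Gamma}q\log|f_\chi(\sigma+it)|>V(y)+4y^{-2\sigma}\big(L+\log|\Gamma|\big)\Big)\leq e^{-L}.
$$
\end{corollary}
\begin{proof}
For Dirichlet polynomials, a larger probability would contradict Proposition \ref{key} with $x=y$. A general $f$ is the limit in $\HH^q$ of Dirichlet polynomials $f^{(n)}$ of norm at most $1$. By \eqref{osc-2}, the variables $\max_{t\in\Gamma}|f^{(n)}_\chi(\sigma+it)|$ converge in probability to the corresponding maximum for $f$. Since the event is defined by a strict inequality, the estimate passes to the limit.
\end{proof}

\section{Growth on the line $\re s=1/2$}\label{sect-half}

Corollary \ref{crude} suffices to solve the problem on the line $\re s=1/2$, as we now show. The category argument introduced here will be used again in Section \ref{sect-main}.

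\begin{theorem}\label{half}
Let $1\leq q<\infty$.
\begin{itemize}
\item[(i)] For every $f\in\HH^q$, almost surely
$$
f_\chi(1/2+it)=o\big((\log\log|t|)^{1/q}\big),\qquad|t|\to\infty.
$$
\item[(ii)] Let $\omega:[0,\infty)\to[1,\infty)$ be non-decreasing, with
$$
\liminf_{T\to\infty}\frac{\omega(T)}{(\log\log T)^{1/q}}=0.
$$
Then, for quasi all $f\in\HH^q$, almost surely
$$
\limsup_{|t|\to\infty}\frac{|f_\chi(1/2+it)|}{\omega(|t|)}=\infty.
$$
\end{itemize}
\end{theorem}

The next lemma reduces statements such as (ii) to the construction of test functions.

\begin{lemma}\label{baire}
Let $\sigma>0$ and let $\omega:[0,\infty)\to[1,\infty)$ be non-decreasing. Suppose that, for all $R,\delta>0$, there are $T\geq1$ and $g\in\HH^q$ with $\|g\|_q\leq1$ such that
$$
\PP\Big(\max_{|t|\leq T}|g_\chi(\sigma+it)|>R\,\omega(T)\Big)>1-\delta.
$$
Then, for quasi all $f\in\HH^q$, almost surely $\limsup_{|t|\to\infty}|f_\chi(\sigma+it)|/\omega(|t|)=\infty$.
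\end{lemma}
\begin{proof}
For $k\in\N$, let $G_k$ be the set of all $f\in\HH^q$ such that, for some $T\geq1$,
$$
\PP\Big(\max_{|t|\leq T}|f_\chi(\sigma+it)|>k\,\omega(T)\Big)>1-2^{-k}.
$$
For fixed $T$, this probability is a lower semicontinuous function of $f$ by \eqref{osc-2}. Hence $G_k$ is open.

To see that $G_k$ is dense, let $\varepsilon>0$, let $h$ be a Dirichlet polynomial, and let $H$ be the sum of the moduli of its coefficients. Choose $T$ and $g$ for $R=(k+H)/\varepsilon$ and $\delta=2^{-k}$. Since $|h_\chi(\sigma+it)|\leq H\leq H\omega(T)$, we have $h+\varepsilon g\in G_k$.

By Baire's theorem, $\bigcap_kG_k$ is a dense $G_\delta$ set. Let $f$ belong to it. By the Borel--Cantelli lemma and the monotonicity of $\omega$, almost surely there is, for each large $k$, a real $t_k$ with $|f_\chi(\sigma+it_k)|>k\,\omega(|t_k|)\geq k$. The continuity of $f_\chi$ forces $|t_k|\to\infty$.
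\end{proof}

Our test functions are the following. For a finitely supported sequence $c=(c_p)$, set
$$
g^c(s)=\exp\Big(\frac1q\sum_p\big(2c_pp^{-s}-|c_p|^2\big)\Big).
$$
This is a Dirichlet series with absolutely summable coefficients, and
\begin{equation}\label{test}
q\log|g^c_\chi(s)|=2\re\sum_pc_p\chi(p)p^{-s}-\sum_p|c_p|^2.
\end{equation}
Independence and \eqref{bessel} show that $\|g^c\|_q\leq1$.

\begin{proof}[Proof of Theorem \ref{half}]
(i) Suppose first that $\|f\|_q\leq1$. For large $T\in\N$, we apply Corollary \ref{crude} with $\sigma=1/2$, $\Gamma=\Gamma_T$, and $y=L=\log T$. Mertens' theorem gives $V(y)=\log\log y+O(1)$, while $y^{-1}(L+\log|\Gamma_T|)=O(1)$. Hence there is an absolute constant $C$ such that
$$
\PP\Big(\max_{t\in\Gamma_T}|f_\chi(1/2+it)|^q>C\log\log T\Big)\leq\frac1T.
$$
We use the Borel--Cantelli lemma along $T=2^j$, together with \eqref{grid} and homogeneity. For every $f\in\HH^q$, it follows that almost surely
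$$
\limsup_{|t|\to\infty}\frac{|f_\chi(1/2+it)|}{(\log\log|t|)^{1/q}}\leq C^{1/q}\|f\|_q.
$$
The left-hand side does not change when a Dirichlet polynomial is subtracted from $f$. Taking a sequence of Dirichlet polynomials converging to $f$, we conclude that it vanishes almost surely.

(ii) For large $T$, put $N=y=\lfloor(\log T)^{1/3}\rfloor$ and
$$
S=\sum_{p\leq y}\frac1p=\log\log\log T+O(1).
$$
Let $c_p=p^{-1/2}$ for $p\leq y$, and $c_p=0$ otherwise. By \eqref{test} and Lemma \ref{kronecker}, applied with the weights $1/p$, every character satisfies
$$
\max_{|t|\leq T}q\log|g^c_\chi(1/2+it)|\geq2\Big(1-\frac2N\Big)S-S=\log\log\log T+O(1).
$$
The assumption on $\omega$ now shows that Lemma \ref{baire} applies.
\end{proof}

\section{Growth on the lines $0<\re s<1/2$}\label{sect-main}

We come to the principal case of the problem. In this section, $0<\sigma<1/2$ is fixed.

\subsection{The function $K_\sigma$ and statement of the main result}
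For a finitely supported sequence $b=(b_p)$ and $T\geq0$, write
$$
M_{b,T}(\chi)=\max_{|t|\leq T}\ \re\sum_pb_p\chi(p)p^{-\sigma-it}.
$$
Then $K_\sigma(T)$ is the supremum of $\E M_{b,T}$ over all such $b$ with $\sum_p|b_p|^2\leq1$. It is a non-negative, non-decreasing function of $T$ that depends on neither $f$ nor $q$. Its size is described by the next result.

\begin{proposition}\label{size}
We have $K_\sigma(2T)\leq K_\sigma(T)+2$ for all $T\geq0$. Moreover, for large $T$,
$$
\frac{(\log T)^{1-2\sigma}}{\log\log T}\ll K_\sigma(T)^2\ll\frac{(\log T)^{1-2\sigma}}{(\log\log T)^{2\sigma}}.
$$
\end{proposition}

Put $\kappa=\min\{\sigma^2/2,\,1/2-\sigma\}>0$. We can now state our main theorem.

\begin{theorem}\label{main}
Let $0<\sigma<1/2$ and $1\leq q<\infty$.
\begin{itemize}
\item[(i)] There is $C>0$, depending only on $\sigma$, such that, for every $f\in\HH^q$, almost surely
$$
q\log|f_\chi(\sigma+it)|\leq K_\sigma(|t|)^2+C(\log|t|)^{1-2\sigma-\kappa}\qquad\text{for all large }|t|.
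$$
\item[(ii)] For quasi all $f\in\HH^q$, almost surely
$$
q\log|f_\chi(\sigma+it)|\geq K_\sigma(|t|)^2-K_\sigma(|t|)^{3/2}\qquad\text{for some arbitrarily large }|t|.
$$
\end{itemize}
In particular, \eqref{intro-main} holds for every $f\in\HH^q$, with equality for quasi all $f$.
\end{theorem}

Combining the theorem with Proposition \ref{size} gives bounds in terms of elementary functions.

\begin{corollary}\label{explicit}
Let $0<\sigma<1/2$ and $1\leq q<\infty$. There are $c,C>0$, depending only on $\sigma$, with the following properties. For every $f\in\HH^q$, almost surely
$$
|f_\chi(\sigma+it)|\leq\exp\Big(\frac Cq\,\frac{(\log|t|)^{1-2\sigma}}{(\log\log|t|)^{2\sigma}}\Big)\qquad\text{for all large }|t|.
$$
For quasi all $f\in\HH^q$, almost surely
$$
|f_\chi(\sigma+it)|\geq\exp\Big(\frac cq\,\frac{(\log|t|)^{1-2\sigma}}{\log\log|t|}\Big)\qquad\text{for some arbitrarily large }|t|.
$$
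Consequently, the estimate $f_\chi(\sigma+it)=O\big(\exp((\log|t|)^a)\big)$ holds almost surely for every $f\in\HH^q$ if and only if $a\geq1-2\sigma$.
\end{corollary}

Before giving the proofs, we explain the plan. For the upper bound at height $T$, we apply Proposition \ref{key} with $x$ a power of $\log T$ below the first and $y$ a power slightly above the first. The primes outside $(x,y]$ then contribute only an error term. The sum over the remaining primes is the squared length of a vector of conditional means. By duality, this length is at most a conditional mean of some $M_{b,T}$. Since $M_{b,T}$ is strongly concentrated and conditioning on $Y'$ costs little entropy, this mean cannot be much larger than $K_\sigma(T)$. For the lower bound, we exponentiate a nearly extremal sequence $b$.

\begin{remark}
We do not know the exact order of $K_\sigma(T)^2$. If the vectors $(p^{-it})_{p\leq\log T\log\log T}$, for $t=1,2,\ldots,T$, behaved like independent uniform points, one would expect the upper estimate in Proposition \ref{size} to be the true order. This is only a heuristic, of the same kind as the one behind Montgomery's conjecture on large values of the zeta function \cite{montgomery}, and it plays no role below.
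\end{remark}

\subsection{Estimates for $K_\sigma$}
We first record the concentration property of $M_{b,T}$. The passage from (i) to (ii) is the standard transportation argument; see \cite[Chapter 4]{BLM}.

\begin{lemma}\label{conc}
Let $b$ be supported on $\{p_1,\ldots,p_J\}$, let $T\geq0$, and put $v=\sum_p|b_p|^2p^{-2\sigma}$.
\begin{itemize}
\item[(i)] For every $\lambda\in\R$,
$$
\E\exp\big(\lambda(M_{b,T}-\E M_{b,T})\big)\leq e^{\lambda^2v/2}.
$$
\item[(ii)] For every probability measure $\alpha$ on $\T^J$ with $D(\alpha)<\infty$,
$$
\int M_{b,T}\dd\alpha\leq\E M_{b,T}+\sqrt{2vD(\alpha)}.
$$
\end{itemize}
\end{lemma}
\begin{proof}
We use the bounded differences inequality in its exponential form \cite[Section 6.1]{BLM}: if a function $M$ of independent variables changes by at most $d_j$ when the $j$th variable is changed, then $\E e^{\lambda(M-\E M)}\leq\exp(\lambda^2\sum_jd_j^2/8)$. Changing $\chi(p)$ alters $M_{b,T}$ by at most $2|b_p|p^{-\sigma}$, which gives (i).

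By (i) and Lemma \ref{entropy}(i), we have, for every $\lambda>0$,
$$
\int M_{b,T}\dd\alpha-\E M_{b,T}\leq\frac{D(\alpha)}\lambda+\frac{\lambda v}2.
$$
Taking the infimum over $\lambda$ proves (ii).
\end{proof}

We shall also use a familiar consequence of Jensen's inequality. If real random variables $Z_1,\ldots,Z_n$ satisfy $\E e^{\lambda Z_j}\leq e^{\lambda^2v/2}$ for all $\lambda>0$, then
\begin{equation}\label{maxsub}
\E\max_jZ_j\leq\inf_{\lambda>0}\Big(\frac{\log n}\lambda+\frac{\lambda v}2\Big)=\sqrt{2v\log n}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{size}]
Let $b$ be finitely supported with $\sum_p|b_p|^2\leq1$. The interval $[-2T,2T]$ is the union of two translates of $[-T,T]$. By the invariance of $\PP$, the variable $M_{b,2T}$ is therefore the maximum of two variables distributed as $M_{b,T}$. Lemma \ref{conc}(i) and \eqref{maxsub} give $\E M_{b,2T}\leq\E M_{b,T}+\sqrt{2\log2}$. This proves the first assertion.

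For the two estimates, write $S(y)=\sum_{p\leq y}p^{-2\sigma}$. Chebyshev's bounds and partial summation show that $S(y)\asymp y^{1-2\sigma}/\log y$.

Take $y=(\log T)/20$, and let $b_p=p^{-\sigma}S(y)^{-1/2}$ for $p\leq y$ and $b_p=0$ otherwise. Lemma \ref{kronecker} with $N=4$ gives $M_{b,T}(\chi)\geq S(y)^{1/2}/2$ for every $\chi$. This is the lower estimate.

For the upper estimate, we may assume that $T\in\N$. Let $b$ again be arbitrary, with $\sum_p|b_p|^2\leq1$, and take $y=\log T\log\log T$. By the Cauchy--Schwarz inequality, the primes $p\leq y$ contribute at most $S(y)^{1/2}$ to $M_{b,T}$. Put
$$
Z_t=\re\sum_{p>y}b_p\chi(p)p^{-\sigma-it}.
$$
By \eqref{bessel}, $\E e^{\lambda Z_t}\leq\exp(\lambda^2y^{-2\sigma}/4)$. We use \eqref{maxsub} on $\Gamma_T$, and \eqref{osc-1} to pass from $\Gamma_T$ to $[-T,T]$. The result is
\[
\E M_{b,T}\leq S(y)^{1/2}+y^{-\sigma}\sqrt{\log|\Gamma_T|}+O(1)\ll\frac{(\log T)^{1/2-\sigma}}{(\log\log T)^\sigma}.\qedhere
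\]
\end{proof}

\subsection{A maximal inequality}
The following estimate is the core of Theorem \ref{main}.

\begin{proposition}\label{maximal}
There are $C_0,T_0>0$, depending only on $\sigma$, such that, for all integers $T\geq T_0$ and all $f\in\HH^q$ with $\|f\|_q\leq1$,
$$
\PP\Big(\max_{t\in\Gamma_T}q\log|f_\chi(\sigma+it)|>K_\sigma(T)^2+C_0(\log T)^{1-2\sigma-\kappa}\Big)\leq e^{-(\log T)^{1-2\sigma}}.
$$
\end{proposition}
\begin{proof}
By the approximation argument in the proof of Corollary \ref{crude}, we may assume that $f$ is a Dirichlet polynomial. Put
$$
\ell=\log T,\qquad x=\ell^{1/2},\qquad y=\ell^{1+\sigma/4},\qquad L=\ell^{1-2\sigma},
$$
and take $T$ so large that $x\geq2^{1/\sigma}$. It suffices to show that, if \eqref{event} holds with $\Gamma=\Gamma_T$ and some $B\in\R$, then
\begin{equation}\label{goal}
B<K_\sigma(T)^2+O(\ell^{1-2\sigma-\kappa}).
\end{equation}
We use the random variables constructed in Section \ref{sect-entropy} and set
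$$
Z=\Big(\sum_{x<p_j\leq y}r_j^2\big|\bE[W_j\mid Y']\big|^2\Big)^{1/2}.
$$

Let $\alpha$ be the conditional law of $X$ given $Y'$. We first claim that
\begin{equation}\label{info}
\bE D(\alpha)\leq L+V(y).
\end{equation}
Indeed, the pair $(X,Y')$ has the density
$$
h(\chi,z)=\frac{\mathbf 1_A(\chi)}{\PP(A)}\prod_{p_j\leq y}P_{r_j}\Big(z_j\,\overline{\chi(p_j)}\,p_j^{i\tau(\chi)}\Big).
$$
Let $h_0$ be the density of $Y'$, which is bounded above and away from zero. Then $\alpha$ has the density $h(\cdot,Y')/h_0(Y')$. By \eqref{poisson},
$$
\bE D(\alpha)=\bE\log h(X,Y')-\bE\log h_0(Y')=\log\frac1{\PP(A)}+V(y)-D(Y').
$$
Since $D(Y')\geq0$, this proves \eqref{info}.

Next, fix a value of $Y'$. By duality, there is a sequence $b$, depending on this value and supported on the primes in $(x,y]$, such that $\sum_p|b_p|^2\leq1$ and
$$
Z=\re\sum_jb_{p_j}r_j\,\bE[W_j\mid Y']=\int\re\sum_pb_p\chi(p)p^{-\sigma-i\tau(\chi)}\dd\alpha(\chi).
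$$
As $|\tau(\chi)|\leq T$, the last integrand is at most $M_{b,T}(\chi)$. Moreover, $\sum_p|b_p|^2p^{-2\sigma}\leq x^{-2\sigma}$. Lemma \ref{conc}(ii) therefore gives
$$
Z\leq K_\sigma(T)+x^{-\sigma}\sqrt{2D(\alpha)}.
$$
This inequality no longer involves $b$. Taking $L^2$-norms and using \eqref{info}, we find that
\begin{equation}\label{Z}
(\bE Z^2)^{1/2}\leq K_\sigma(T)+x^{-\sigma}\sqrt{2L+2V(y)}.
\end{equation}

We insert \eqref{Z} into Proposition \ref{key}. Since $\sum_{x<p_j\leq y}r_j^3\leq x^{-\sigma}V(y)$, we obtain
\begin{align*}
B<{}&\Big(K_\sigma(T)+x^{-\sigma}\sqrt{2L+2V(y)}\Big)^2\\
&+V(x)+6x^{-\sigma}V(y)+4y^{-2\sigma}\big(L+\log|\Gamma_T|\big).
\end{align*}
We have $V(u)\ll u^{1-2\sigma}$, and in particular $L+V(y)\ll\ell^{1-2\sigma+\sigma/4}$. Proposition \ref{size} gives $K_\sigma(T)\ll\ell^{1/2-\sigma}$. Hence the square above equals $K_\sigma(T)^2+O(\ell^{1-2\sigma-3\sigma/8})$. The other three terms are, in this order,
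$$
O\big(\ell^{1/2-\sigma}\big),\qquad O\big(\ell^{1-2\sigma-\sigma/4}\big),\qquad O\big(\ell^{1-2\sigma-\sigma^2/2}\big).
$$
As $\sigma^2/2\leq\sigma/4$, all these errors are $O(\ell^{1-2\sigma-\kappa})$, and \eqref{goal} follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
It remains to convert the preceding estimates into almost sure statements.

\begin{proof}[Proof of Theorem \ref{main}]
(i) We may assume that $f\neq0$. Apply Proposition \ref{maximal} to $f/\|f\|_q$ with $T=2^j$. The series $\sum_j\exp(-(j\log2)^{1-2\sigma})$ converges, and $1-2\sigma-\kappa>0$. By the Borel--Cantelli lemma and \eqref{grid}, almost surely
$$
\max_{|t|\leq T}q\log|f_\chi(\sigma+it)|\leq K_\sigma(T)^2+(C_0+1)(\log T)^{1-2\sigma-\kappa}
$$
for all large $T=2^j$. Given a large $|t|$, choose such a $T$ with $T/2<|t|\leq T$. By Proposition \ref{size},
$$
K_\sigma(T)^2\leq\big(K_\sigma(|t|)+2\big)^2=K_\sigma(|t|)^2+O\big((\log|t|)^{1/2-\sigma}\big).
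$$
Since $1/2-\sigma\leq1-2\sigma-\kappa$, this proves (i).

(ii) We verify the hypothesis of Lemma \ref{baire} for the non-decreasing function
$$
\omega(T)=\exp\Big(\frac1q\max\big\{0,\,K_\sigma(T)^2-K_\sigma(T)^{3/2}\big\}\Big).
$$
Let $R,\delta>0$ and choose $\lambda>0$ with $e^{-\lambda^2/2}<\delta$. For large $T$, write $K=K_\sigma(T)$ and choose a finitely supported $b$ with $\sum_p|b_p|^2\leq1$ and $\E M_{b,T}\geq K-1$. By Lemma \ref{conc}(i) and Markov's inequality, $M_{b,T}\geq K-1-\lambda$ with probability greater than $1-\delta$. On this event, \eqref{test} with $c=Kb$ gives
$$
\max_{|t|\leq T}q\log|g^c_\chi(\sigma+it)|\geq2KM_{b,T}(\chi)-K^2\geq K^2-2(1+\lambda)K.
$$
By Proposition \ref{size}, $K\to\infty$ as $T\to\infty$. Hence the right-hand side exceeds $q\log(R\,\omega(T))$ when $T$ is large. As $\|g^c\|_q\leq1$, Lemma \ref{baire} yields (ii).

Finally, the lower estimate in Proposition \ref{size} shows that the error terms in (i) and (ii) are $o(K_\sigma(|t|)^2)$. This gives the last assertion of the theorem.
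\end{proof}

\end{document}
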